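\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\it Proof.~}}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{S}}
\newcommand{\ind}{\mathrm{ind}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title{\bf\Large Smooth Pseudo-Gradients for the\\ Tonelli Action Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbondandolo and Schwarz constructed a smooth pseudo-gradient for the action of a Lagrangian with quadratic growth and non-degenerate critical points. We remove both assumptions. The action of every Tonelli Lagrangian with complete Euler-Lagrange flow is a Lyapunov function for a smooth vector field on the manifold of $H^2$ curves, whose linearization at each critical point is minus the Hessian. In the non-degenerate case this vector field is Morse-Smale, and its Morse complex computes the homology of the path space. On the manifold of $H^1$ curves the same is true if $|L_q|\le \ell(1+|L_v\cdot v|)$, and it becomes false if the constant $\ell$ is replaced by any function of $|v|$ which tends to infinity.
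\end{abstract}

\section{Introduction}

Let $M$ be a manifold, $Q$ a submanifold of $M\times M$, and $L$ a smooth function on $[0,1]\times TM$. We are interested in smooth flows which decrease the action
\[
\A(\gamma)=\int_0^1L(t,\gamma(t),\gamma'(t))\,dt
\]
of curves with $(\gamma(0),\gamma(1))\in Q$. On the Hilbert manifold of $H^1$ curves, $\A$ is almost never of class $C^2$, so its gradient flow is not suitable for Morse theory. Abbondandolo and Schwarz \cite[Theorem 4.1]{as} proved that $\A$ is nevertheless a Lyapunov function for a smooth Morse-Smale vector field. They assume that $L$ is uniformly convex and has quadratic growth in the velocities, with the corresponding bounds on its second derivatives, and that all the critical points are non-degenerate.

The natural class for this problem is that of Tonelli Lagrangians, which are only required to be strictly convex and superlinear in the velocities. Their action is just lower semicontinuous on $H^1$, and it may be infinite on a dense set. The usual remedy, due to Abbondandolo and Figalli \cite{af} and developed by Mazzucchelli \cite{maz}, is to fix an action level and to replace $L$ by a quadratic modification. This gives multiplicity results, but no flow for the original functional. In other directions, splitting lemmas which apply under quadratic growth have been proved by Lu \cite{lu}, and a Morse-Bott variant of the pseudo-gradient, again under quadratic growth, is used in \cite{as2}. Asselle and Starostka \cite{ast}, and Asselle, Cingolani and Starostka \cite{acs}, have built gradient-like Morse vector fields for elliptic functionals with $p$-growth, which are of class $C^2$ on a Banach space $W^{1,p}_0(\Omega)$.

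Here we show that neither quadratic growth nor non-degeneracy is needed, and that the choice of the path space matters. There are three results.

First, assume only that no extremal of the Tonelli Lagrangian $L$ blows up with finite action. This holds when the Euler-Lagrange flow is complete, and in particular for all autonomous Tonelli Lagrangians on closed manifolds. Then the unmodified action has a smooth pseudo-gradient on the Hilbert manifold of $H^2$ curves (Theorem \ref{main}, $k=2$). Its forward orbits are precompact in $H^2$, and its Palais-Smale sequences are precompact in $H^1$. No continuous vector field has the latter property with $H^2$ in place of $H^1$.

Second, one can stay on $H^1$ as soon as $|L_q|\le\ell(1+|L_v\cdot v|)$ in suitable coordinates (Theorem \ref{main}, $k=1$). This condition involves no second derivatives and allows every superlinear growth rate, for instance exponential growth. The theorem of Abbondandolo and Schwarz is a special case.

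Third, the statement on $H^1$ is false for general Tonelli Lagrangians, and the above condition is sharp in the following sense. If the constant $\ell$ is replaced by a function of $|v|$ which diverges arbitrarily slowly, then the action need not be a Lyapunov function for any continuous vector field on $H^1$ (Proposition \ref{counter}).

In the two positive results the critical set is arbitrary, and the linearization of the vector field at each critical point is minus the Hessian. Non-degeneracy enters only when we ask for the Morse-Smale property and for the Morse complex (Corollary \ref{cor}).

Our vector field is a positive combination of local vector fields $x\mapsto F(x)-x$, where $F$ takes values in a bounded set of regular curves. They are defined on sets which are open in the $C^0$ topology, in which the sublevels of the action are compact. Near a critical point, $F$ comes from a finite dimensional reduction in the manner of Amann and Zehnder \cite{az}. When there is no growth condition we must also keep the speed bounded along the flow, and for this we use an infinitesimal version of the a priori estimate of \cite{af}.

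Section \ref{morse} contains a construction of the Morse complex which does not use the Palais-Smale condition. In Section \ref{basic} we prove the estimates on the action that we need, and we give the counterexample. The main theorem is stated and proved in Section \ref{pseudo}.

\section{The Morse complex of a flow with convergent orbits}\label{morse}

Let $X$ be a smooth vector field on a Hilbert manifold $\mathscr M$, with local flow $\phi_s$. We write $\nabla X(x)$ for its linearization at a zero $x$, and we call $X$ {\em Morse} if all its zeros are hyperbolic. The index $\ind(x)$ is the dimension of the unstable manifold $W^u(x)$. A Morse vector field is {\em Morse-Smale} if every unstable manifold is transverse to every stable manifold. We refer to \cite{am} for the local theory of hyperbolic zeros.

When the indices are finite, we orient each $W^u(x)$. This co-orients $W^s(x)$, and in the Morse-Smale case it gives a sign to each orbit from $x$ to a zero $y$ with $\ind(y)=\ind(x)-1$. The following is a variant of the standard argument by cellular filtrations (compare \cite{am,web}).

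\begin{proposition}\label{complex}
Let $X$ be a forward complete Morse-Smale vector field whose zeros have finite index, and assume that every forward orbit converges. Assume also that there is a continuous function $f:\mathscr M\to\R$, strictly decreasing on non-constant orbits, whose sublevels contain finitely many zeros each. Then the sum $n(x,y)$ of the signs of the orbits from $x$ to $y$ is a finite sum, the formula
\[
\partial x=\sum_{\ind(y)=\ind(x)-1}n(x,y)\,y
\]
defines a chain complex on the free Abelian group generated by the zeros, and the homology of this complex is $H_*(\mathscr M;\mathbb Z)$.
\end{proposition}

\proof Let $\mathscr M_d$ be the union of the stable manifolds of the zeros of index at most $d$. We claim that each zero $x$ of index $d$ has a neighborhood $\mathscr N$ such that
\begin{equation}\label{nbd}
\mathscr N\setminus W^s_{\rm loc}(x)\subset\mathscr M_{d-1}.
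\end{equation}
By induction, we may assume this for the zeros with a smaller value of $f$. Fix a small adapted box around $x$, and let $\Sigma$ be the compact sphere which bounds the local unstable manifold in this box. The orbit of any point of $\Sigma$ converges to a zero which has a smaller value of $f$ and, by transversality, a smaller index. By the inductive assumption and the continuity of the flow, $\mathscr M_{d-1}$ contains a neighborhood of $\Sigma$. An orbit which starts outside $W^s_{\rm loc}(x)$ leaves the box, and the exit point approaches $\Sigma$ as the initial point approaches $x$. This proves (\ref{nbd}).

Pulling (\ref{nbd}) back by the flow, we see that $\mathscr M_d$ is open, and that $\mathscr M_d\setminus\mathscr M_{d-1}$ is a closed co-oriented submanifold of $\mathscr M_d$ of codimension $d$. Its components are the manifolds $W^s(x)$ with $\ind(x)=d$. They are weakly contractible, because the flow moves their compact subsets into a local stable disc. By the tubular neighborhood theorem \cite{lang} and the Thom isomorphism, $H_*(\mathscr M_d,\mathscr M_{d-1})$ is concentrated in degree $d$, where it is freely generated by the discs $W^u_{\rm loc}(x)$.

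The open sets $\mathscr M_d$ exhaust $\mathscr M$, so they form a cellular filtration whose complex computes $H_*(\mathscr M)$, see \cite{dold}. The boundary of the generator $x$ is the class of $\Sigma$ in $H_{d-1}(\mathscr M_{d-1},\mathscr M_{d-2})$. The compact sphere $\Sigma$ meets the closed submanifold $\mathscr M_{d-1}\setminus\mathscr M_{d-2}$ of $\mathscr M_{d-1}$ transversally, in finitely many points. The coefficient of $y$ in its class is its intersection number with $W^s(y)$, which is $n(x,y)$. \qed

\section{Basic properties of the Tonelli action functional}\label{basic}

\paragraph{Tonelli Lagrangians.}
The following assumptions are in force in the rest of the paper. The $n$-dimensional Riemannian manifold $(M,g)$ is complete. The non-empty submanifold $Q$ is closed in $M\times M$, and one of its two projections to $M$ is bounded. The smooth function $L$ satisfies:
\begin{enumerate}
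\item[(T1)] The fiber-wise Hessian of $L$ is everywhere positive definite.
\item[(T2)] For every $K$ there is $c$ such that $L(t,q,v)\ge K\,g(v,v)^{1/2}-c$ on $[0,1]\times TM$.
\end{enumerate}
An {\em extremal} is a curve which solves the Euler-Lagrange equation on a subinterval of $[0,1]$. A {\em solution} is an extremal $\gamma:[0,1]\to M$ such that $(\gamma(0),\gamma(1))\in Q$ and
\[
D_vL(0,\gamma(0),\gamma'(0))[\xi_0]=D_vL(1,\gamma(1),\gamma'(1))[\xi_1]\qquad\forall(\xi_0,\xi_1)\in T_{(\gamma(0),\gamma(1))}Q.
\]
We shall use the following weak form of completeness.
\begin{enumerate}
\item[(T3)] Every extremal with finite action on an interval $I$ extends to an extremal on $\overline I$.
\end{enumerate}
A similar condition appears in \cite{gsst}. Without any assumption of this kind even minimizers can be singular, by the examples of Ball and Mizel \cite{bm}. At times we shall also consider the bound
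\begin{equation}\label{quad}
L(t,q,v)\ge\ell_0\,g(v,v)-c,\qquad\ell_0>0.
\end{equation}

\paragraph{Path spaces.}
Let $C^0_Q$, $H^1_Q$ and $H^2_Q$ be the spaces of curves $\gamma:[0,1]\to M$ of the indicated regularity with $(\gamma(0),\gamma(1))\in Q$. We set $\A(\gamma)=+\infty$ if $\gamma$ is not absolutely continuous. The curves in a sublevel $\{\A\le a\}\subset C^0_Q$ have bounded length, so they lie in a compact subset of $M$. By Tonelli's compactness and semicontinuity theorems \cite{bgh}, {\em every sublevel $\{\A\le a\}$ is compact in $C^0_Q$}.

We fix a proper embedding $M\subset\R^N$. From now on, norms, gradients and covariant derivatives refer to the induced metric, which is equivalent to $g$ on compact sets. For $k=1,2$, the space $H^k_Q$ is a closed submanifold of $H^k([0,1],\R^N)$. The Lipschitz constant
\[
\rho(\gamma):=\|\gamma'\|_\infty\in[0,+\infty]
\]
is lower semicontinuous on $C^0_Q$ and continuous on $H^2_Q$. For $\xi\in T_\gamma H^1_Q$ we set
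\[
D\A(\gamma)[\xi]:=\int_0^1\bigl(\nabla_qL\cdot\xi+\nabla_vL\cdot\nabla_t\xi\bigr)\,dt,
\]
where $\nabla_q$ and $\nabla_v$ are the horizontal and the vertical gradient. We use this notation whenever the integrand is integrable or bounded from above, so the value $-\infty$ is allowed. By the Du Bois-Reymond argument, a Lipschitz curve $\gamma$ is a solution if and only if $D\A(\gamma)[\xi]=0$ for all Lipschitz $\xi\in T_\gamma H^1_Q$.

The functional $\A$ is smooth on $H^2_Q$. Its Hessian $d^2\A(\gamma)$ at a solution extends to a continuous bilinear form on $T_\gamma H^1_Q$, and $\gamma$ is {\em non-degenerate} if this form has trivial kernel.

\paragraph{Charts and the growth condition.}
By a {\em chart} we mean a smooth family of diffeomorphisms $\varphi_t$, $t\in[0,1]$, from a neighborhood of the closure of an open ball $U\subset\R^n$ onto open subsets of $M$. It {\em contains} the curves $\gamma(t)=\varphi_t(x(t))$ with $x:[0,1]\to U$, and we identify $\gamma$ with $x$. Every continuous curve is contained in a chart. In a chart we write $L(t,q,v)$ for $L(t,\varphi_t(q),\partial_t\varphi_t(q)+D\varphi_t(q)v)$, and $L_q$, $L_v$ for its partial derivatives. The boundary condition becomes $\partial x:=(x(0),x(1))\in Q$, where $Q$ is now a possibly curved submanifold of $U\times U$. The expression $D\A(x)[\xi]=\int(L_q\cdot\xi+L_v\cdot\xi')\,dt$ will be used also when $\partial\xi$ is not tangent to $Q$.

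Our result on $H^1_Q$ requires the following condition.
\begin{enumerate}
\item[(G)] Every continuous curve $[0,1]\to M$ is contained in a chart in which
\[
|L_q|\le\ell\,(1+|L_v\cdot v|)\qquad\mbox{on }[0,1]\times U\times\R^n,
\]
for some number $\ell$.
\end{enumerate}
This inequality holds in every chart if $|\nabla_qL|+|v|\,|\nabla_vL|\le\ell(q)(1+|D_vL[v]|)$ for a continuous function $\ell$ on $M$. Hence (G) holds when $L\ge c|v|^p-C$ and $|\nabla_qL|+|v||\nabla_vL|\le C(1+|v|^p)$ for some $p>1$, locally uniformly in $q$. The Lagrangians of \cite{as} are of this type, with $p=2$. Condition (G) also holds for all Tonelli Lagrangians $\Phi(g(v,v))-V(t,q)$, whatever the growth of $\Phi$.

\paragraph{A priori bounds.}
For complete flows, the second assertion of the next lemma is the estimate of \cite{af}.

\begin{lemma}\label{apriori}
Condition (G) implies (T3). If (T3) holds, then for every $a$ there are numbers $r(a)\le R(a)$ with the following property. Each $\gamma\in\{\A\le a\}$ has length at most $r(a)$, and if it is an extremal on an interval $I$ containing a point where $|\gamma'|\le r(a)$, then $|\gamma'|\le R(a)$ on $I$. In particular, the solutions in $\{\A\le a\}$ satisfy $\rho\le R(a)$ and form a compact set in $C^2$.
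\end{lemma}

\proof An extremal with finite action has finite length, so it extends to a continuous curve on $[0,1]$. In a chart given by (G), the momentum $p=L_v(t,x,x')$ of the extremal satisfies $|p'|\le\ell(1+|p||x'|)$. By Gronwall's lemma $p$ is bounded. Then $x'$ is bounded by (T1) and (T2), and the extremal extends.

We have already bounded the length. Assume that $\gamma_h\in\{\A\le a\}$ is an extremal between the times $s_h\to s$ and $t_h\to t$, with $|\gamma_h'(s_h)|\le r(a)$ and $|\gamma_h'(t_h)|\to\infty$. We may assume that the Cauchy data at $s_h$ converge. By continuous dependence, the extremal with the limiting data at $s$ blows up at a time $t^*$ between $s$ and $t$, and it is the $C^1_{\rm loc}$ limit of $\gamma_h$ between $s$ and $t^*$. Since $L$ is bounded from below, it has finite action there. This contradicts (T3). \qed

\begin{lemma}\label{slow}
Assume (T3) and let $R_0>R(a)$. If $\gamma\in\{\A\le a\}$ is not a solution and $\rho(\gamma)\le R_0$, then there is a Lipschitz $\xi\in T_\gamma H^1_Q$ such that
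\[
D\A(\gamma)[\xi]<0,\qquad\|\gamma'+\nabla_t\xi\|_\infty<R_0.
\]
\end{lemma}

\proof Assume that there is no such $\xi$. We use a parallel orthonormal frame along $\gamma$, and we denote by $u(t)\in\R^n$ the components of $\gamma'(t)$. Their mean $\bar u$ satisfies $|\bar u|\le r(a)<R_0$. Set $p(t)=\int_0^t\nabla_qL\,d\tau$. If $w\in L^\infty$ has mean $\bar u$, then $\xi(t)=\int_0^t(w-u)\,d\tau$ vanishes at both ends and
\[
D\A(\gamma)[\xi]=\int_0^1(\nabla_vL-p)\cdot(w-u)\,dt.
\]
This number is non-negative when $\|w\|_\infty<R_0$. Approximating $w$ by $(1-\epsilon)w+\epsilon\bar u$, we get the same when $\|w\|_\infty\le R_0$.

The infimum of the right-hand side over all $w$ with $\|w\|_\infty\le R_0$ and mean $y$ is a finite convex function of $y$ for $|y|<R_0$. It vanishes at $\bar u$ and has a subgradient $c$ there. Hence $\int(\nabla_vL-p-c)\cdot(w-u)\,dt\ge0$ whenever $\|w\|_\infty\le R_0$, with no condition on the mean. It follows that, for almost every $t$, the vector $u(t)$ is the unique minimizer of the strictly convex function
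\[
w\mapsto L(t,\gamma(t),w)-(p(t)+c)\cdot w
\]
on the ball $\{|w|\le R_0\}$. Therefore $u$ is continuous.

On the open set $\{|u|<R_0\}$ we have $\nabla_vL=p+c$, so $\gamma$ is an extremal there. This set contains a point where $|u|\le r(a)$. By Lemma \ref{apriori}, $|u|\le R(a)<R_0$ on the component of that point, so this component is closed and equals $[0,1]$. Thus $\rho(\gamma)<R_0$, and every $\xi$ with a small Lipschitz norm satisfies $\|\gamma'+\nabla_t\xi\|_\infty<R_0$. Then $D\A(\gamma)$ vanishes and $\gamma$ is a solution, a contradiction. \qed

\paragraph{Comparison with a Lipschitz curve.}
Fix a chart. By convexity, $L_v\cdot v\ge L(t,q,v)-L(t,q,0)$. So there is a constant $c_0$ such that
\[
j(t,q,v):=L_v(t,q,v)\cdot v+c_0\ge1,
\]
and $j$ is superlinear in $v$. For every $\eta>0$ we have
\begin{equation}\label{super}
|L|\le Cj,\qquad|v|+|L_v|\le C_\eta+\eta j.
\end{equation}
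The bound on $L_v$ follows from $L_v(v)\cdot w\le L_v(v)\cdot v+L(w)-L(v)$, by letting $w$ vary in a large sphere. We set $J(x):=\int_0^1j(t,x,x')\,dt\in[1,+\infty]$.

In order to treat our two cases together, we fix $R\in\,]0,+\infty]$ and set
\[
\mathscr H_R:=\{\gamma\in H^1_Q\mid\rho(\gamma)\le R\}.
\]
{\em The value $R=+\infty$ is allowed only under (G), and in that case we use only the charts provided by (G).} In both cases there is a number $\ell$ such that
\begin{equation}\label{ell}
|L_q|+|L_v|\le\ell j\qquad\mbox{along every }x\in\mathscr H_R\mbox{ in the chart}.
\end{equation}
If $F$ is Lipschitz and $\|F-x\|_\infty\le1/(4\ell)$, then (\ref{super}) and (\ref{ell}) give
\begin{equation}\label{point}
L_q\cdot(F-x)+L_v\cdot(F'-x')\le-\tfrac12j+C
\end{equation}
along such a curve $x$, where $C$ depends on $F$ only through a bound on $\|F'\|_\infty$. In particular, $D\A(x)[F-x]=-\infty$ when $J(x)=+\infty$.

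\begin{lemma}\label{compare}
For every $r>0$ there are positive numbers $C$ and $\epsilon_1$ such that the following holds. Let $P:[0,1]\to U$ satisfy $\|P'\|_\infty\le r$, let $x\in\mathscr H_R$ satisfy $J(x)<+\infty$, and assume that $y:=x-P$ has $\|y\|_\infty\le\epsilon_1$. Set
\[
e:=\bigl(L_v(t,x,x')-L_v(t,x,P')\bigr)\cdot y'\ge0,\qquad E:=\int_0^1e\,dt.
\]
Then, for every Lipschitz curve $w$,
\begin{gather}
\|y'\|_1\le C(\sqrt E+E),\qquad J(x)\le C(1+E),\label{c1}\\
|\A(x)-\A(P)|\le C(\sqrt E+E+\|y\|_2),\label{c2}\\
|D\A(x)[w]-D\A(P)[w]|\le C\|w\|_{W^{1,\infty}}(\sqrt E+E+\|y\|_2),\label{c3}\\
D\A(x)[y]\ge D\A(P)[y]+\tfrac12E-C\|y\|_2^2.\label{c4}
\end{gather}
If $R<+\infty$ or (\ref{quad}) holds, then also $\|y'\|_2^2\le CE$.
\end{lemma}

\proof By (\ref{super}), there is $r_1$ such that $e\ge j(t,x,x')/4$ where $|x'|\ge r_1$. Where $|x'|\le r_1$, condition (T1) gives $e\ge c|y'|^2$ with $c>0$. We use (\ref{super}) and (\ref{ell}) in the first region, and the smoothness of $L$ in the second one. We obtain $j(t,x,x')\le C(1+e)$ and
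\[
|y'|+|\Theta(t,x,x')-\Theta(t,x,P')|\le C(\sqrt e+e)\qquad\mbox{for }\Theta=L,\ L_q,\ L_v.
\]
Moreover, $|\Theta(t,x,P')-\Theta(t,P,P')|\le C|y|$. Integration gives (\ref{c1}), (\ref{c2}), (\ref{c3}), and
\[
D\A(x)[y]-D\A(P)[y]\ge E-C\int_0^1|y|(\sqrt e+e+|y|)\,dt.
\]
Since $C|y|\sqrt e\le e/4+C^2|y|^2$, we get (\ref{c4}) with $\epsilon_1=1/(4C)$. Finally, if $R<+\infty$ or (\ref{quad}) holds, then $|y'|^2\le Cj\le4Ce$ in the first region. \qed

\paragraph{Two obstructions.}
We now show that (G) cannot be relaxed by any divergent factor.

\begin{proposition}\label{counter}
Let $M=\R$ and $Q=\{(0,0)\}$, and let $\omega:[0,+\infty[\,\to[1,+\infty[$ tend to $+\infty$ at infinity. There is an autonomous Tonelli Lagrangian with complete flow such that
\[
L_{vv}\ge1,\qquad v^2\le L\le\omega(|v|)\,v^2,\qquad|L_q|\le\omega(|v|)\,vL_v,
\]
whose only solution is the non-degenerate solution $0$, and which has the following property. If a continuous vector field $X$ on $H^1_Q$ satisfies $D\A(\gamma)[X(\gamma)]\le0$ at every Lipschitz curve $\gamma$, then $X$ vanishes at all the curves $-\epsilon\sin\pi t$ with $0<\epsilon\le1/4$.
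\end{proposition}

\proof Let $\kappa$ be a smooth, even and unbounded function, which vanishes on $[-1,1]$, is non-decreasing on $[0,+\infty[$, and satisfies
\[
e^{3\kappa(v)}\le\omega(|v|),\qquad|v\kappa'(v)|+|v^2\kappa''(v)|\le1/3.
\]
One can take a sum of widely spaced translates of a small smooth step in the variable $\log|v|$. Set
\[
L(q,v):=v^2e^{(2+\sin q)\kappa(v)}.
\]
Differentiating, we find $L_{vv}\ge1$, $2L\le vL_v\le3L$ and $L_q=\kappa(v)L\cos q$. The conserved energy $vL_v-L$ is at least $v^2$ and vanishes at $v=0$. So the flow is complete and, by Rolle's theorem, $0$ is the only solution. It is non-degenerate because $L=v^2$ for $|v|\le1$.

Let $\gamma(t)=-\epsilon\sin\pi t$, so that $|\gamma'|<1$. Assume that $X(\gamma)(t_0)>0$ for some $t_0\in\,]0,1[$. By continuity, there are $r,c,C>0$ and a neighborhood $I$ of $t_0$ such that $X(\tilde\gamma)\ge c$ on $I$ and $\|X(\tilde\gamma)'\|_2\le C$ whenever $\|\tilde\gamma'-\gamma'\|_2\le r$.

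For $V$ large, let $\gamma_V$ be the sum of $\gamma$ and of the tent function with slopes $\pm V$ which is supported in the interval $I_V$ of center $t_0$ and length $r^2/V^2$. Then $\|\gamma_V'-\gamma'\|_2=r$. On $I_V$ we have $\gamma_V=\gamma(t_0)+O(1/V)$ and $\kappa(\gamma_V')=\kappa(V)+O(1/V)$, while $\kappa(V)=O(\log V)$. Set $m_V=e^{(2+\sin\gamma(t_0))\kappa(V)}\ge1$. Along $\gamma_V|_{I_V}$ we obtain
\[
L=(1+o(1))V^2m_V,\qquad L_q\ge\tfrac12\kappa(V)V^2m_V,\qquad|L_v|\le4Vm_V.
\]
Outside $I_V$ we have $L_q=0$ and $|L_v|\le2$. By the Cauchy-Schwarz inequality,
\[
D\A(\gamma_V)[X(\gamma_V)]\ge m_V\bigl(\tfrac12cr^2\kappa(V)-4rC\bigr)-2C,
\]
which is positive for $V$ large. This contradiction shows that $X(\gamma)\le0$ on $[0,1]$. Now
\[
0\ge D\A(\gamma)[X(\gamma)]=-2\epsilon\pi^2\int_0^1X(\gamma)(t)\sin\pi t\,dt
\]
forces $X(\gamma)=0$. \qed

The assumption on $X$ is satisfied whenever $X$ is locally Lipschitz and $\A$ does not increase along its flow. Indeed, if $\gamma$ is Lipschitz and $\gamma_s=\phi_s(\gamma)$, convexity gives
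\[
\A(\gamma_s)\ge\int_0^1\bigl(L(\gamma_s,\gamma')+L_v(\gamma_s,\gamma')(\gamma_s'-\gamma')\bigr)dt=\A(\gamma)+sD\A(\gamma)[X(\gamma)]+o(s).
\]

\begin{remark}\label{nops}
{\rm On $H^2_Q$ there is a different obstruction: every continuous vector field $X$ has Palais-Smale sequences with no $H^2$-convergent subsequence. In a chart around a solution $x_0$, take $x_h=x_0+h^{-2}\sin(\pi ht)\,w$, where $w\in\R^n\setminus\{0\}$ is so small that $X(x_h)$ is bounded. This sequence converges to $x_0$ in $C^1$, so $D\A(x_h)[X(x_h)]\to0$, but it stays away from $x_0$ in $H^2$.}
\end{remark}

\section{Smooth pseudo-gradients}\label{pseudo}

A {\em Palais-Smale sequence} for $(X,\A)$ is a sequence $(\gamma_h)$ such that $\A(\gamma_h)$ is bounded and $D\A(\gamma_h)[X(\gamma_h)]\to0$. Here is our main result.

\begin{theorem}\label{main}
Let $M$ and $Q$ be as in Section \ref{basic}, and let $L$ satisfy (T1) and (T2). Assume that either $k=2$ and (T3) holds, or $k=1$ and (G) holds. Then $H^k_Q$ carries a smooth vector field $X$, with flow $\phi_s$, which has the following properties.
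\begin{enumerate}
\item $X$ is forward complete. If $k=1$, it is complete.
\item $D\A(\gamma)[X(\gamma)]<0$ unless $\gamma$ is a solution. If $\A(\gamma)<+\infty$ and $s\ge0$, then
\[
\A(\phi_s(\gamma))=\A(\gamma)+\int_0^sD\A(\phi_\tau(\gamma))[X(\phi_\tau(\gamma))]\,d\tau.
\]
\item The zeros of $X$ are the solutions. At each of them, $-\nabla X(\gamma)$ is the restriction to $T_\gamma H^k_Q$ of the self-adjoint operator which represents $d^2\A(\gamma)$ with respect to an equivalent Hilbert product on $T_\gamma H^1_Q$.
\item Every Palais-Smale sequence for $(X,\A)$ has a subsequence which converges to a solution in $W^{1,1}$, with convergence of the actions. The convergence is in $H^1$ if $k=2$ or if (\ref{quad}) holds.
\item The forward orbit of every curve with finite action is precompact in $H^k_Q$, and its limit points are solutions.
\item If all the solutions are non-degenerate, then $X$ is Morse-Smale, and the index of each zero is its Morse index, which is finite.
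\end{enumerate}
\end{theorem}

We first isolate the properties of the local pieces of $X$. Let $R$ be as in Section \ref{basic} and let $\mathscr U\subset C^0_Q$ be open. An {\em $R$-descent field} on $\mathscr U$ is a smooth vector field $Y$ on $\mathscr U\cap H^1_Q$, which restricts to a smooth vector field on $\mathscr U\cap H^2_Q$ and satisfies:
\begin{enumerate}
\item[(Y1)] $Y(\gamma)(t)=G_\gamma(t,\gamma(t))-\gamma(t)$, where $\gamma\mapsto G_\gamma$ is a bounded continuous map into $C^3_b([0,1]\times\R^N,\R^N)$, and $|D_qG_\gamma(t,\gamma(t))|\le1/2$.
\item[(Y2)] On $\mathscr U\cap\mathscr H_R$, the integrand of $D\A(\gamma)[Y(\gamma)]$ is bounded from above by a constant, and $D\A(\gamma)[Y(\gamma)]<0$ unless $\gamma$ is a solution.
\item[(Y3)] If $\gamma_h\in\mathscr U\cap\mathscr H_R$ and $D\A(\gamma_h)[Y(\gamma_h)]\to0$, then a subsequence converges to a solution in $W^{1,1}$ and in action. It converges in $H^1$ if $R<+\infty$ or (\ref{quad}) holds.
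\item[(Y4)] At every solution $\gamma\in\mathscr U\cap\mathscr H_R$ we have $Y(\gamma)=0$, and $-\nabla Y(\gamma)$ represents $d^2\A(\gamma)$ with respect to an equivalent product on $T_\gamma H^1_Q$. The operator $I+\nabla Y(\gamma)$ has finite rank and takes values in $T_\gamma H^2_Q$.
\end{enumerate}
We say that $Y$ {\em points inward at speed $R_0$} if $\gamma'(t)\cdot Y(\gamma)'(t)<0$ whenever $\gamma\in\mathscr U\cap H^2_Q$ and $|\gamma'(t)|=\rho(\gamma)=R_0$.

In a chart, all our local fields will have the form
\begin{equation}\label{form}
Y(x)=F_x-x,\qquad\|F_x-x\|_\infty\le\epsilon_0,
\end{equation}
where $F_x$ is bounded in $C^3([0,1],\R^n)$ and depends smoothly on finitely many $C^0$-continuous linear functionals of $x$. Extend $(t,u)\mapsto\varphi_t(u)$ and $(t,q)\mapsto\varphi_t^{-1}(q)$ to compactly supported smooth maps $\varphi$ and $\psi$ on $[0,1]\times\R^n$ and $[0,1]\times\R^N$. Then $Y$ is given by the formula in (Y1), with
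\[
G_\gamma(t,q)=\varphi_t(u)+D\varphi_t(u)(F_x(t)-u),\qquad u=\psi_t(q),
\]
and $D_qG_\gamma=D^2\varphi_t(u)[D\psi_t(q)\,\cdot\,,F_x(t)-u]$. We fix $\epsilon_0\le1/(4\ell)$, depending on the chart, so small that (\ref{form}) implies (Y1). By (\ref{point}), it also implies the first part of (Y2), and in estimating $D\A(x)[Y(x)]$ from above we may always assume that $J(x)<+\infty$.

Finally, set $\sigma(t,q,v):=\frac12|\partial_t\varphi_t(q)+D\varphi_t(q)v|^2$ and
\[
B_F(t,q,v):=\sigma_q(t,q,v)\cdot(F(t)-q)+\sigma_v(t,q,v)\cdot(F'(t)-v).
\]
For a field of the form (\ref{form}) we have $\gamma'\cdot Y(\gamma)'=B_{F_x}(t,x,x')$.

\begin{lemma}\label{near}
Every solution $\gamma_0$ has a neighborhood in $C^0_Q$ which carries an $R$-descent field. Given $R_0>\rho(\gamma_0)$, we may require this field to point inward at speed $R_0$.
\end{lemma}

\proof Let $x_0$ represent $\gamma_0$ in a chart, and fix the constants of Lemma \ref{compare} for $r=\|x_0'\|_\infty+1$. For $\mu\in\N$ set
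\[
z(x):=(\partial x,\hat x_1,\dots,\hat x_\mu)\in\R^{2n+n\mu},\qquad\hat x_i:=\sqrt2\int_0^1x(t)\sin(\pi it)\,dt,
\]
and let $\mathbb K\subset H^1_0([0,1],\R^n)$ be the kernel of $z$. For $y\in\mathbb K$, an integration by parts gives $|\hat y_i|\le\sqrt2\|y'\|_1/(\pi i)$, so
\begin{equation}\label{poinc}
\|y\|_2^2\le\mu^{-1}\|y'\|_1^2.
\end{equation}
We take $\mu$ large. By (T1) and (\ref{poinc}), $d^2\A(x_0)$ is then coercive on $\mathbb K$.

\medskip\noindent{\em Claim 1. There is a smooth map $z\mapsto P(z)\in C^3([0,1],U)$, defined near $z_0=z(x_0)$, such that $P(z_0)=x_0$, $z(P(z))=z$, and $D\A(P(z))$ vanishes on $\mathbb K$.}

\medskip
Let $V$ be the space of curves $\sum_{i\le\mu}w_i\sin(\pi it)$ with $w_i\in\R^n$. Consider the smooth map
\[
C^3([0,1],U)\to\R^{2n+n\mu}\times\bigl(C^1([0,1],\R^n)/V\bigr),\qquad x\mapsto\Bigl(z(x),\Bigl[L_q-\frac d{dt}L_v\Bigr]\Bigr).
\]
Its differential at $x_0$ is Fredholm of index zero, because it is obtained from the Dirichlet problem for the Jacobi operator by adding $n\mu$ functionals and dividing the target by a subspace of dimension $n\mu$. An element $y$ of its kernel lies in $\mathbb K$ and satisfies $d^2\A(x_0)[y,y]=0$, so it is zero. Hence the map is a local diffeomorphism, and we let $P(z)$ be the inverse image of $(z,0)$. This proves the claim.

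\medskip
Let $f$ be the restriction of $\A\circ P$ to a neighborhood of $z_0$ in the manifold $Z=Q\times\R^{n\mu}$, and let $\nabla f$ be its gradient for the metric induced by $\R^{2n+n\mu}$. The pair $z=z(x)\in Z$, $y=x-P(z)\in\mathbb K$ provides coordinates on the part of $H^1_Q$ which lies in a small $C^0$-neighborhood $\mathscr U$ of $x_0$. By shrinking $\mathscr U$, after $\mu$ has been fixed, we can make $\|y\|_\infty$, $|\nabla f(z)|$ and $\|P(z)-x_0\|_{C^3}$ as small as we like, and we can keep $z$ in a compact subset of the domain of $f$. For $\delta>0$ we define
\[
Y(x):=-y-\delta\,DP(z)\nabla f(z).
\]
In the coordinates $(y,z)$ this is the vector field $(-y,-\delta\nabla f(z))$. It has the form (\ref{form}), with $F_x=P(z)-\delta DP(z)\nabla f(z)$.

\medskip\noindent{\em Claim 2. If $\mu$ is large, and $\mathscr U$ and $\delta$ are small, then on $\mathscr U\cap\mathscr H_R$}
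\begin{equation}\label{key}
D\A(x)[Y(x)]\le-\tfrac18E-\tfrac\delta2|\nabla f(z)|^2,
\end{equation}
{\em where $E$ is defined as in Lemma \ref{compare}, with $P=P(z)$.}

\medskip
If $E\le1$, then (\ref{c1}) and (\ref{poinc}) give $\|y\|_2^2\le4C^2E/\mu$. If $E\ge1$, then $\|y\|_2^2\le\|y\|_\infty^2E$. Since $C$ does not depend on $\mu$, we can choose first $\mu$ and then $\mathscr U$ in such a way that $\|y\|_2^2\le\min\{1,1/(4C)\}E$. Then (\ref{c4}) and Claim 1 give $D\A(x)[y]\ge E/4$. Applying (\ref{c3}) to $w=DP(z)\nabla f(z)$, for which $D\A(P)[w]=|\nabla f|^2$, we get
\[
D\A(x)[Y(x)]\le-\tfrac14E-\delta|\nabla f|^2+C_1\delta|\nabla f|(\sqrt E+E),
\]
with $C_1$ independent of $\delta$. We may assume that $|\nabla f|\le1$. Then (\ref{key}) holds as soon as $\delta(C_1+C_1^2/2)\le1/8$.

\medskip\noindent{\em Conclusion.}
If $\nabla f(z)=0$, then $P(z)$ is a solution by Claim 1. Since $E=0$ implies $y=0$, inequality (\ref{key}) proves (Y2). Along a sequence as in (Y3), both $E$ and $\nabla f(z)$ tend to zero, and up to a subsequence $z$ converges to a critical point of $f$. So (Y3) follows from (\ref{c1}), (\ref{c2}) and the last assertion of Lemma \ref{compare}.

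At a solution $x\in\mathscr U\cap\mathscr H_R$ the left-hand side of (\ref{key}) is zero, so $y=0$, $\nabla f(z)=0$ and $Y(x)=0$. By Claim 1, the Hessian of $\A$ in the coordinates $(y,z)$ is $d^2\A(x)|_{\mathbb K}\oplus d^2f(z)$, and the first summand is coercive if $\mathscr U$ is small. The operator $-\nabla Y(x)=I\oplus\delta\nabla^2f(z)$ represents this Hessian with respect to the product $d^2\A(x)|_{\mathbb K}\oplus\delta^{-1}\langle\cdot,\cdot\rangle$. Moreover, $I+\nabla Y(x)$ is the differential of $x\mapsto F_x\in C^3$, which factors through $z$. This proves (Y4).

Finally, $F_x\to x_0$ in $C^1$ as $x\to x_0$ in $C^0$. Where $\sigma(t,x,x')=R_0^2/2$, the convexity of $\sigma$ in $v$ gives
\[
B_{F_x}(t,x,x')\le\sigma(t,x,F_x')-\tfrac12R_0^2+o(1)\le\tfrac12(\rho(\gamma_0)^2-R_0^2)+o(1),
\]
which is negative if $\mathscr U$ is small. \qed

In a chart, given a smooth curve $F$, we define
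\[
Y^F(x):=F-x-\iota\bigl((\partial F-\partial x)^\perp\bigr).
\]
Here $\perp$ denotes the component orthogonal to $T_{\partial x}Q$, and $\iota(b)$ is the affine curve with end points $b\in\R^{2n}$. The last term makes $Y^F$ tangent to $H^1_Q$.

\begin{lemma}\label{away}
Assume that $\gamma_0\in C^0_Q$ is not a solution, and that one of the following holds:
\begin{enumerate}
\item[(a)] (G) holds and $R=+\infty$;
\item[(b)] (T3) holds, $\A(\gamma_0)\le a$, $R_0>R(a)$, and $\rho(\gamma_0)\le R=R_0+1$.
\end{enumerate}
Then there are a neighborhood $\mathscr U$ of $\gamma_0$ in $C^0_Q$ and a non-empty $C^1$-open set of smooth curves $F$ for which $Y^F$ is an $R$-descent field on $\mathscr U$. The set $\mathscr U\cap\mathscr H_R$ contains no solution. In case (b), $Y^F$ points inward at speed $R_0$.
\end{lemma}

\proof Let $x_0$ represent $\gamma_0$ in a chart. Below, $x$ is a curve in $\mathscr H_R$ with $J(x)<+\infty$, and ``near'' refers to the $C^0$ topology.

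\medskip\noindent{\em Claim 1. There are $c>0$ and a Lipschitz curve $F_*$, with $\|F_*-x_0\|_\infty<\epsilon_0$ and $\partial F_*-\partial x_0\in T_{\partial x_0}Q$, such that for $x$ near $x_0$}
\begin{equation}\label{steep}
D\A(x)[F_*-x]\le-cJ(x).
\end{equation}

Assume first that $x_0$ is Lipschitz, as it always is in case (b). Choose a Lipschitz tangent vector $\xi$ with $D\A(x_0)[\xi]=-2c_1<0$. If we are in case (b) and $\rho(\gamma_0)\le R_0$, we take $\xi$ from Lemma \ref{slow}. Set $F_*=x_0+\epsilon\xi$ and apply Lemma \ref{compare} with $P=x_0$. For every sufficiently small $\epsilon>0$, (\ref{c3}) and (\ref{c4}) give, as $x\to x_0$,
\begin{align*}
D\A(x)[F_*-x]&\le-D\A(x_0)[y]-\tfrac12E-2\epsilon c_1+C\epsilon(\sqrt E+E)+o(1)\\
&\le-D\A(x_0)[y]-\tfrac14E-\epsilon c_1+o(1).
\end{align*}
Approximate the bounded function $p=L_v(t,x_0,x_0')$ in $L^1$ by a smooth function $\tilde p$ with the same bound. An integration by parts shows that $\int\tilde p\cdot y'\,dt\to0$, while (\ref{super}) gives
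\[
\int_0^1|p-\tilde p||y'|\,dt\le C_\eta'\|p-\tilde p\|_1+2\eta\|p\|_\infty J(x).
\]
Hence $D\A(x_0)[y]=o(1)J(x)$. Since $1\le J(x)\le C(1+E)$, we obtain (\ref{steep}).

Now assume that $x_0$ is not Lipschitz. Fix a smooth curve $F_0$ with $\partial F_0=\partial x_0$ and $\|F_0-x_0\|_\infty<\epsilon_0$. By (\ref{point}), for $x$ near $x_0$,
\begin{equation}\label{F0}
D\A(x)[F_0-x]\le-\tfrac12J(x)+C_0.
\end{equation}
If $\A(x_0)=+\infty$, then $J(x)\to+\infty$ as $x\to x_0$, by lower semicontinuity and (\ref{super}). In this case we take $F_*=F_0$.

If $\A(x_0)<+\infty$, we truncate the velocity. For $r$ large, set
\[
\Omega=\{|x_0'|>r\},\qquad\theta=\int_\Omega|x_0'|\,dt>0,\qquad u=x_0'\,1_{[0,1]\setminus\Omega}.
\]
Define $F_1$ by $F_1(0)=x_0(0)$ and $F_1'=u+\int_\Omega x_0'\,dt$. Then $\partial F_1=\partial x_0$ and $\|F_1-x_0\|_\infty\le2\theta$. As $r\to\infty$ we have $\theta\to0$, and by (T2)
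\[
\A(x_0)-\int_0^1L(t,x_0,u)\,dt\ge K_r\theta,\qquad\mbox{with }K_r\to+\infty.
\]
For $x$ near $x_0$, and in particular $\|x-x_0\|_\infty\le\theta$, convexity, (\ref{ell}) and the lower semicontinuity of $\A$ give
\[
D\A(x)[F_1-x]\le\int_0^1L(t,x,u)\,dt-\A(x)+4\ell\theta J(x)\le-\tfrac12K_r\theta+4\ell\theta J(x).
\]
Fix $r$ so large that $2\theta<\epsilon_0$, $\eta:=10\ell\theta\le1/2$ and $K_r\ge40\ell C_0$. Set $F_*=(1-\eta)F_1+\eta F_0$. The last inequality and (\ref{F0}) yield
\[
D\A(x)[F_*-x]\le-\tfrac14K_r\theta+4\ell\theta J(x)-5\ell\theta J(x)+10\ell\theta C_0\le-\ell\theta J(x).
\]
This proves Claim 1.

\medskip\noindent{\em Claim 2. In case (b), if $\rho(\gamma_0)\le R_0$ and $\epsilon$ is small, there is $c_2>0$ such that $B_{F_*}(t,x_0(t),v)\le-c_2$ for almost every $t$ and all $v$ with $\sigma(t,x_0(t),v)=R_0^2/2$.}

\medskip
Let ${\bf v}\in T_{\gamma_0(t)}M$ be the velocity which corresponds to $v$, and set $\Delta=|{\bf v}-\gamma_0'(t)|$. By the definition of $B$,
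\[
B_{F_*}=(1-\epsilon)\,{\bf v}\cdot(\gamma_0'-{\bf v})+\epsilon\,{\bf v}\cdot(\gamma_0'+\nabla_t\xi-{\bf v})+\epsilon\,O(\Delta).
\]
Since $|\gamma_0'|\le R_0=|{\bf v}|$, we have ${\bf v}\cdot(\gamma_0'-{\bf v})\le-\Delta^2/2$. By the choice of $\xi$, the second product is at most $-c_3$, for some $c_3>0$. Thus $B_{F_*}\le-\frac{1-\epsilon}2\Delta^2-\epsilon c_3+C\epsilon\Delta\le-\epsilon c_3/2$ for $\epsilon$ small.

\medskip\noindent{\em Conclusion.}
Let $F$ be the smooth curve with $F(0)=F_*(0)$ whose derivative is a mollification of $F_*'$, the latter being extended by even reflection. Write $Y^F(x)=F_*-x+w$. The curve $w$ is bounded in $W^{1,\infty}$, and it tends to zero in $W^{1,1}$ as the mollification parameter tends to zero and $x\to x_0$. By (\ref{super}) and (\ref{ell}), $D\A(x)[w]=o(1)J(x)$. So, for a fine mollification and a small $\mathscr U$, the field $Y^F$ has the form (\ref{form}) and
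\[
D\A(x)[Y^F(x)]\le-\tfrac c2J(x)\le-\tfrac c2.
\]
Hence $\mathscr U\cap\mathscr H_R$ contains no solution, (Y2) holds, and (Y3) and (Y4) are void.

In case (b), if $\rho(\gamma_0)>R_0$, we shrink $\mathscr U$ until it contains no curve with $\rho=R_0$. Otherwise we use Claim 2. The expression $B_F$ is affine in $F'$, with coefficients which are uniformly continuous on the compact set $\{\sigma=R_0^2/2\}$. Therefore the inequality of Claim 2 persists, with $c_2/2$ in place of $c_2$, when we average $F_*'$ over nearby times, replace $x_0$ by a nearby $x$, and add a $C^1$-small curve to $F$. So $Y^F$ points inward. All these estimates are stable under $C^1$-small changes of $F$. \qed

Property (Y1) is the source of the compactness of orbits.

\begin{lemma}\label{orbit}
Let $l\in\{1,2\}$, and let $(\gamma_s)_{0\le s<T}$, $T\le+\infty$, be a $C^1$ path in $H^l([0,1],\R^N)$ which is precompact in $C^0$. Assume that
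\[
\partial_s\gamma_s(t)=G_s(t,\gamma_s(t))-\gamma_s(t),\qquad|D_qG_s(t,\gamma_s(t))|\le1/2,
\]
where $s\mapsto G_s$ is continuous and bounded in $C^3_b$. Then the path is precompact in $H^l$.
\end{lemma}

\proof Set $A_s(t)=D_qG_s(t,\gamma_s(t))$. The functions $A_s$ are equicontinuous. For $1\le i\le l$, the derivative $w_s=\partial_t^i\gamma_s$ solves $\partial_sw_s=(A_s-I)w_s+b_s$, where
\[
b_s=\partial_tG_s\quad(i=1),\qquad b_s=\partial_t^2G_s+2\partial_tD_qG_s[\gamma_s']+D_q^2G_s[\gamma_s',\gamma_s']\quad(i=2).
\]
The propagator $\Psi_{s,\tau}(t)$ of the matrix $A_s(t)-I$ has norm at most $e^{-(s-\tau)/2}$. By Duhamel's formula,
\[
|\Psi_{s,\tau}(t)-\Psi_{s,\tau}(t')|\le(s-\tau)e^{-(s-\tau)/2}\sup_\varsigma|A_\varsigma(t)-A_\varsigma(t')|,
\]
and
\[
w_s=\Psi_{s,0}w_0+\int_0^s\Psi_{s,\tau}b_\tau\,d\tau.
\]
If the $b_s$ are uniformly bounded, then $|w_s|\le|w_0|+C$ pointwise. If they are also equicontinuous, then both $\Psi_{s,0}$ and the integral vary in compact subsets of $C^0$, so $(w_s)$ is precompact in $L^2$. This is the case for $i=1$.

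Let $l=2$. The pointwise bound for $i=1$ shows that $\gamma_s'$ is uniformly bounded, hence so is the function $b_s$ for $i=2$. Then $\gamma_s''$ is bounded in $L^2$, so the $\gamma_s'$ are equicontinuous, and so are the $b_s$ for $i=2$. Therefore $(\gamma_s'')$ is precompact in $L^2$. \qed

\noindent{\it Proof of Theorem \ref{main}.} {\em Step 1: the covering.}
We construct a locally finite open covering $\{\mathscr V_i\}$ of $H^k_Q$, descent fields $Y_i$ defined on $\mathscr V_i$, and sets $\mathscr K_m$, $m\ge1$. The sets $\mathscr K_m$ exhaust the curves of finite action, and each of them meets only finitely many $\mathscr V_i$.

Let $k=1$. By Lemmas \ref{near} and \ref{away}, the metric space $C^0_Q$ has a locally finite open covering by sets which carry $\infty$-descent fields. We let $\mathscr V_i$ be their intersections with $H^1_Q$, and we set $\mathscr K_m=\{\A\le m\}\cap H^1_Q$. The finiteness property follows from the compactness of sublevels.

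Let $k=2$. Choose numbers $R_m>R(m+1)$ with $R_{m+1}>R_m+1$. Set $\mathscr K_0=\emptyset$ and define the following subsets of $H^2_Q$:
\[
\mathscr K_m=\{\A\le m,\ \rho\le R_m\},\qquad\mathscr O_m=\{\A<m+1,\ \rho<R_m+1\}\setminus\mathscr K_{m-1}.
\]
The sets $\mathscr O_m$ form a locally finite open covering of $H^2_Q$. Only $\mathscr O_1,\dots,\mathscr O_m$ meet $\mathscr K_m$, and only $\mathscr O_m$ meets $\mathscr K_m\cap\{\rho=R_m\}$. The set $\{\A\le m+1,\ \rho\le R_m+1\}\subset C^0_Q$ is compact. By Lemmas \ref{apriori}, \ref{near} and \ref{away}, it is covered by finitely many open sets carrying $(R_m+1)$-descent fields which point inward at speed $R_m$. Their intersections with $\mathscr O_m$ are the sets $\mathscr V_i$ {\em of level $m$}.

\medskip\noindent{\em Step 2: the vector field.}
Let $\{\chi_i\}$ be a smooth partition of unity on $H^k_Q$ with ${\rm supp}\,\chi_i\subset\mathscr V_i$, and set
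\[
X_0:=\sum_i\lambda_i\chi_iY_i,
\]
where the weights $\lambda_i>0$ are chosen as follows. If $k=1$, we use (Y1) to make them so small that $\lambda_i\|Y_i(\gamma)\|_{H^1}\le1+\|\gamma\|_{H^1}$. If $k=2$ and $\mathscr V_i$ has level $m$, we use (Y3) to make $\lambda_i$ so large that every $\gamma\in\mathscr V_i$ with $\lambda_i|D\A(\gamma)[Y_i(\gamma)]|\le1$ differs from some solution by less than $1/m$, both in $H^1$ and in action.

In order to achieve (vi) later, we prove (i)--(v) for all vector fields of the form
\begin{equation}\label{pert}
X=X_0+\sum_{\nu\in\N}c_\nu\beta_\nu Z_\nu,\qquad0\le c_\nu\le2\varepsilon_\nu.
\end{equation}
Here each $Z_\nu$ is a field given by Lemma \ref{away}, and $\beta_\nu:H^k_Q\to[0,1]$ is a smooth cut-off function of the $H^k([0,1],\R^N)$-distance from a point, supported in the domain of $Z_\nu$. If $k=2$, we require that, for some $m$, the field $Z_\nu$ is obtained with $a=m+1$ and $R_0=R_m$, and that ${\rm supp}\,\beta_\nu\subset\mathscr O_m$.

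By the explicit formula for $Y^F$, the field $\beta_\nu Z_\nu$ extends, for $k\le l\le2$, to a smooth self-map of $H^l([0,1],\R^N)$ whose derivatives are bounded on bounded sets. By a diagonal argument, we choose $\varepsilon_\nu>0$ so small that the series converges on bounded sets with all its derivatives, and that the bounds in (Y1) and (Y2) for $Z_\nu$, multiplied by $\varepsilon_\nu$, are summable. Then $X$ is smooth on $H^k_Q$ and on $H^2_Q$. We rewrite it as a single sum
\[
X=\sum_i\alpha_iY_i,\qquad\alpha_i\ge0,\qquad\Lambda:=\sum_i\alpha_i,
\]
of descent fields. The function $\Lambda$ is bounded, and bounded away from zero, on each $\mathscr K_m$.

\medskip\noindent{\em Step 3: proof of (ii), (iii) and (iv).}
The inequality in (ii) follows from (Y2). Along an orbit $\gamma_s$, the function $s\mapsto L(t,\gamma_s(t),\gamma_s'(t))$ is absolutely continuous for almost every $t$, and its derivative is the integrand of $D\A(\gamma_s)[X(\gamma_s)]$. By (Y2), this integrand is bounded from above for $s$ in a compact interval. So Fubini's theorem gives the identity in (ii).

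By (ii), $X$ can vanish only at solutions. At a solution $\gamma$, (Y4) gives $X(\gamma)=0$ and $\nabla X(\gamma)=\sum\alpha_i(\gamma)\nabla Y_i(\gamma)$. This is a finite sum, because the supports of the $\beta_\nu$ contain no solution. Regard $d^2\A(\gamma)$ and the products in (Y4) as operators $H$ and $\Gamma_i$ from $T_\gamma H^1_Q$ to its dual. Then
\[
\nabla X(\gamma)=-\Bigl(\sum_i\alpha_i(\gamma)\Gamma_i^{-1}\Bigr)H.
\]
The operator in brackets is symmetric and coercive, so its inverse is an equivalent Hilbert product. This proves (iii).

Let $(\gamma_h)$ be a Palais-Smale sequence. All the terms in $D\A[X]$ are non-positive and $\sum\chi_i=1$. So there are indices $i_h$ with $\gamma_h\in\mathscr V_{i_h}$ and $\lambda_{i_h}D\A(\gamma_h)[Y_{i_h}(\gamma_h)]\to0$. If one index occurs infinitely often, we conclude by (Y3). This is always so for $k=1$, since the sequence lies in some $\mathscr K_m$. Otherwise $k=2$ and the level of $\mathscr V_{i_h}$ tends to infinity. By the choice of the weights, $(\gamma_h)$ is then asymptotic, in $H^1$ and in action, to a sequence of solutions with bounded action, and we conclude by Lemma \ref{apriori}. This proves (iv).

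\medskip\noindent{\em Step 4: proof of (i) and (v).}
If $k=1$, then $\|X(\gamma)\|_{H^1}\le C(1+\|\gamma\|_{H^1})$. Since $H^1_Q$ is closed in $H^1([0,1],\R^N)$, the field $X$ is complete.

Each $\mathscr K_m$ is positively invariant. For $k=1$ this follows from (ii). Let $k=2$, and assume that an orbit satisfies $\gamma_s\in\mathscr K_m$ and $\rho(\gamma_s)=R_m$. All the fields which contribute to $X(\gamma_s)$ point inward at speed $R_m$. So $\partial_s|\gamma_s'(t)|^2<0$ at every $t$ where the maximum speed is attained, and $\rho<R_m$ immediately after time $s$. Since $\mathscr K_m$ is closed and $\A$ decreases, the orbit cannot leave $\mathscr K_m$.

On $\mathscr K_m$, the field $X/\Lambda$ satisfies (Y1), with $G_\gamma=\Lambda^{-1}\sum\alpha_iG_{i,\gamma}$. After a change of time, Lemma \ref{orbit} shows that every maximal forward orbit in $\mathscr K_m$ is precompact in $H^k_Q$, hence defined for all positive times. This completes the proof of (i). For $k=1$, the same lemma shows that the restriction of $X$ to $H^2_Q$ is forward complete and has precompact forward orbits in $H^2_Q$.

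If $\gamma$ is not a solution, then (Y2) and (Y3) imply that $D\A[X]\le-c<0$ on a neighborhood of $\gamma$ in $H^k_Q$. An orbit having $\gamma$ as a limit point spends an infinite time in this neighborhood. For an orbit with finite action this contradicts (ii), because $\A$ is bounded from below. This proves (v).

\medskip\noindent{\em Step 5: proof of (vi).}
Assume that all the solutions are non-degenerate. At a solution, (Y4) gives $\nabla X=-\Lambda I+K$, where $K$ has finite rank and takes values in $T_\gamma H^2_Q$. So $\nabla X$ has the same spectrum and the same finite dimensional unstable space on $T_\gamma H^1_Q$ and on $T_\gamma H^2_Q$. By (iii) it is hyperbolic, and its index is the Morse index of $\gamma$. For $k=1$, it follows that the local unstable manifold in $H^2_Q$ is a neighborhood of $\gamma$ in the one in $H^1_Q$, since they have the same dimension. Hence the global unstable manifolds in the two spaces coincide. In both cases, (ii) and the continuity of $\A$ on $H^2_Q$ exclude homoclinic orbits.

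The solutions form a closed discrete subset of $H^k_Q$. Enclose them in a locally finite family of disjoint closed neighborhoods, and let $\mathscr W$ be the complement of their union. Every orbit joining two different solutions meets $\mathscr W$.

Cover $\mathscr W$ by countably many of the sets given by Lemma \ref{away}, intersected with $\mathscr W$ and, if $k=2$, with the corresponding $\mathscr O_m$. For each of these sets, choose a countable $C^\infty$-dense family of admissible curves $F$. At every point $\gamma$ of the set, the vectors $Y^F(\gamma)$ span a dense subspace of $T_\gamma H^k_Q$, as one sees by taking differences. Choose also countably many cut-off functions supported in the set, so that every point of it lies in the positivity set of cut-off functions with arbitrarily small support. Let $\beta_\nu Z_\nu$ be an enumeration of all the resulting products.

For $b$ in the open unit ball $\mathscr B$ of $\ell^2$, let $X^b$ be the field (\ref{pert}) with $c_\nu=\varepsilon_\nu(1+b_\nu)$, and let $\phi^b$ be its flow. Small local stable and unstable manifolds do not depend on $b$. Given solutions $\gamma_-\ne\gamma_+$ and $T\in\N$, consider the smooth map
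\[
\Xi:\mathscr B\times W^u_{\rm loc}(\gamma_-)\to H^k_Q,\qquad\Xi(b,\gamma)=\phi^b_T(\gamma).
\]
Assume that $\Xi(b,\gamma)\in W^s_{\rm loc}(\gamma_+)$, and that a covector $\zeta\ne0$ annihilates the image of $D_b\Xi(b,\gamma)$. With $\gamma_s=\phi^b_s(\gamma)$ and $\zeta_s=\zeta\circ D\phi^b_{T-s}(\gamma_s)\ne0$, this means that
\[
\int_0^T\beta_\nu(\gamma_s)\,\zeta_s[Z_\nu(\gamma_s)]\,ds=0\qquad\forall\nu\in\N.
\]
Pick $s_0$ with $\gamma_{s_0}\in\mathscr W$, and one of our fields with $\zeta_{s_0}[Y^F(\gamma_{s_0})]\ne0$. The path $s\mapsto\gamma_s$ is injective. So, for a cut-off function which is positive at $\gamma_{s_0}$ and has small support, the integrand has constant sign and is not identically zero, a contradiction.

Hence $D_b\Xi$ has dense image at these points, and $\Xi$ is transverse to $W^s_{\rm loc}(\gamma_+)$, which has finite codimension. The projection $\Xi^{-1}(W^s_{\rm loc}(\gamma_+))\to\mathscr B$ is a smooth Fredholm map between second countable manifolds. By the Sard-Smale theorem \cite{smale}, its regular values form a residual set. If $b$ is a regular value for each of the countably many triples $(\gamma_-,\gamma_+,T)$, then $X^b$ is Morse-Smale. \qed

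\begin{corollary}\label{cor}
In either case of Theorem \ref{main}, assume that all the solutions are non-degenerate. Then counting the orbits of $X$ defines a chain complex, generated by the solutions and graded by the Morse index, whose homology is $H_*(C^0_Q;\mathbb Z)$.
\end{corollary}

\proof Each sublevel of $\A$ contains finitely many solutions, because these are isolated and form a compact set. By (v) and Step 4, every forward orbit in $H^2_Q$ converges in $H^2_Q$. For $k=2$ we can therefore apply Proposition \ref{complex}, together with the fact that the inclusion $H^2_Q\hookrightarrow C^0_Q$ is a homotopy equivalence \cite{pal}.

For $k=1$ we apply the same argument to the restriction of $X$ to $H^2_Q$. By Steps 4 and 5, the two vector fields have the same unstable manifolds and the same connecting orbits. At a point of such an orbit, the inclusion maps the normal space of the stable manifold in $H^2_Q$ onto the one in $H^1_Q$, by density. These spaces have the same finite dimension, so this map is an isomorphism. Hence the restriction is Morse-Smale, and the signs of the orbits are the same. \qed

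\begin{remark}
{\rm In particular, the number of solutions of Morse index $d$ is at least the rank of $H_d(C^0_Q)$. The last remark of \cite{as} points out that, for Tonelli Lagrangians, this inequality can also be reached through the modifications of \cite{af}.}
\end{remark}

\begin{remark}
{\rm For $k=2$, Remark \ref{nops} shows that the convergence in (iv) cannot be improved to $H^2$. In this case we have obtained only forward completeness, which is what the Morse complex needs. By (Y1), each $Y_i$ has linear growth in $H^2$ on $\mathscr V_i$, so small weights $\lambda_i$ and $\varepsilon_\nu$ give a complete vector field instead. For that field our proof gives all the other properties, with (iv) restricted to sequences of bounded speed. Finally, (G) is sharp in the sense of Proposition \ref{counter}, but we do not claim that it is necessary for an individual Lagrangian.}
\end{remark}

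\end{document}
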